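\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\uAut}{\underline{Aut}}
\DeclareMathOperator{\uIsom}{\underline{Isom}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\GL}{\mathrm{GL}}
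\newcommand{\rH}{\mathrm{H}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\Ss}{\mathrm{ss}}
\newcommand{\ef}{\mathrm{ef}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\title[Moduli of $\cG$-bundles via the null cone]{Moduli of $\cG$-bundles via the null cone and nondensity of essentially finite bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give short proofs of two theorems of Olsson, Reppen and Tajakka about a smooth projective curve of genus $g$ in characteristic $0$. The first provides projective good moduli spaces of semistable bundles under any reductive group scheme, connected or not. We deduce it directly from the case of vector bundles by Hilbert's null cone argument, using neither semistable reduction nor an existence criterion for moduli spaces. The second bounds the dimension of the closure of the essentially finite $G$-bundles by $g\rk(G)$. We deduce it from Jordan's classical theorem and a tangent space computation in a power of a Jacobian.
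\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $0$ and let $C$ be a smooth projective connected curve of genus $g$ over $k$. In \cite{ORT} Olsson, Reppen and Tajakka constructed moduli spaces of semistable bundles under reductive group schemes over $C$ whose fibers may be disconnected. They then applied these spaces to show that essentially finite bundles are rarely dense. The purpose of this text is to give simpler proofs of both results. Both proofs use a finite morphism to a moduli space of vector bundles on $C$.

\subsection{Moduli of \texorpdfstring{$\cG$}{G}-bundles}
Seshadri constructed the projective moduli space of semistable vector bundles in \cite{Ses}, and Ramanathan treated connected reductive groups in \cite{Ram}. Other constructions followed (see e.g.\ \cite{Fal}, \cite{BS}, \cite{GLSS}). For a large class of group schemes over $C$ with connected fibers, proper moduli spaces were obtained by Alper, Halpern-Leistner and Heinloth in \cite{AHLH}. As in \cite{ORT}, we call a principal bundle \emph{semistable} when its adjoint vector bundle is.

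\begin{theorem}[{\cite[Theorem 1.1]{ORT}}]\label{thm:moduli}
Let $\cG$ be a smooth affine group scheme over $C$ with reductive, possibly disconnected, fibers. Then $\Bun_\cG^\Ss$ has a good moduli space $M_\cG^\Ss$. For each connected component $\cX$ of $\Bun_\cG$, the good moduli space of $\cX^\Ss$ is a projective scheme.
\end{theorem}

Projectivity has to be read one component at a time, here and in \cite{ORT}, because $M_{\mathbb{G}_m}^\Ss=\Pic(C)$. We do not assume that $\cG/\cG^\circ$ is finite over $C$.

The proof in \cite{ORT} takes existence and properness for connected fibers from \cite{AHLH}. It gets projectivity by comparison with Ramanathan's space on a cover of $C$, using work of Behrend (see \cite{Beh}), and reaches disconnected fibers through the criteria of $\Theta$-reductivity and S-completeness. We need none of these results. In particular, the existence and projectivity of Ramanathan's space are reproved along the way.

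The idea is as follows. A principal bundle is a vector bundle $E$ together with a tensor $s$ taking values in a fixed closed orbit. If we allow $s$ to be arbitrary, the moduli space of pairs $(E,s)$ becomes a cone over Seshadri's space $N$. When all invariants of $s$ vanish, Kempf's flag degenerates $(E,s)$ to a pair $(E_0,0)$ with $E_0$ semistable. Hence the cone is finite over the product of $N$ with the space of invariants. On the locus of principal bundles the invariants are constant, so this locus is finite over $N$.

The ingredients have a history. Encoding a principal bundle by a tensor is standard in the constructions above, and evaluating the tensor at one point of $C$ goes back at least to \cite[\S 9]{Sim} and \cite{BS}. Kempf's flag was applied to bundles by Ramanan and Ramanathan \cite{RR}, and to such tensors by Schmitt \cite{Sch}. The finiteness criterion is Hilbert's \cite{Hil}, and our model is the finiteness theorems of Luna \cite{Lun} and Vinberg \cite{Vin} for affine quotients. The finite torsor that reduces us to connected fibers is taken from \cite{ORT}, though we construct it differently. Two related results, both resting on \cite{AHLH} and neither used here, are the properness of the generalized Hitchin morphism for gauged maps \cite{HLH} and Bu's finiteness theorem for fixed loci of finite groups \cite{Bu}.

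\subsection{Essentially finite bundles}
Let $G$ be a connected reductive group over $k$. A $G$-bundle is \emph{essentially finite} if its structure group reduces to a finite subgroup. Such bundles are semistable, and we write $M_G^\ef\subset M_G^\Ss$ for the set of their classes, of any topological type. In positive characteristic, essentially finite vector bundles are dense among those of degree $0$ by Ducrohet and Mehta \cite{DuM}. In characteristic $0$ and genus at least $2$, density was disproved by Weissmann for $\GL(n)$, $n\geq 2$, in \cite{Wei}, by Ghiasabadi and Reppen in semisimple rank $1$ in \cite{GR}, and in general in \cite{ORT}.

\begin{theorem}[{\cite[Theorem 1.5]{ORT}}]\label{thm:ef}
We have $\dim\overline{M_G^\ef}\leq g\rk(G)$. If $g\geq 2$ and $G$ is not a torus, then $M_G^\ef$ is dense in no component of $M_G^\Ss$, and in particular not in the degree $0$ part.
\end{theorem}

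In \cite{ORT} Jordan's counting argument is redone for reductive groups, all finite subgroups are conjugated into finitely many groups whose identity component is a torus, and the moduli spaces for those groups are studied. We keep the strategy of passing to tori by Jordan's theorem, but need only its classical form. As in \cite{Wei}, it gives one \'etale cover $D\to C$ that works for all bundles at once. On $D$ our bundles split into line bundles which the Galois group permutes, and the bound follows from Riemann--Roch.

\subsection{Outline}
Section \ref{sec:notation} fixes notation and states the classical results on which we rely. Section \ref{sec:moduli} proves Theorem \ref{thm:moduli}: we reduce to connected fibers in \S\ref{sec:reduction}, express semistability through a faithful representation in \S\ref{sec:ss}, and give the null cone argument in \S\ref{sec:existence}. Section \ref{sec:ef} proves Theorem \ref{thm:ef}.

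\section{Notation}\label{sec:notation}

Fix a point $c\in C(k)$. Reductive groups need not be connected, and a group scheme over $C$ is called connected if its fibers are. The stack $\Bun_\cG$ of $\cG$-bundles on $C$ is algebraic and locally of finite type \cite[Proposition 1]{Hei}. If $\cG$ acts on $Z$ and $\cE$ is a $\cG$-bundle, we put $\cE(Z)=\cE\times^\cG Z$. The adjoint bundle is $\ad\cE=\cE(\Lie\cG)=\Lie\uAut(\cE)$, and the superscript $\Ss$ denotes the open locus where it is semistable.

Given a $\cG$-bundle $\cE_0$, the group $\uAut(\cE_0)$ is \'etale locally isomorphic to $\cG$, and $\cE\mapsto\uIsom(\cE_0,\cE)$ is an isomorphism $\Bun_\cG\cong\Bun_{\uAut(\cE_0)}$. It preserves adjoint bundles and makes $\cE_0$ trivial. We call it \emph{twisting by $\cE_0$}.

A quasi-compact, quasi-separated morphism $\pi\colon\cX\to X$ from an algebraic stack to a scheme is a \emph{good moduli space} if $\pi_*$ is exact on quasi-coherent sheaves and $\pi_*\cO_\cX=\cO_X$.

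\begin{fact}[{\cite[Lemma 4.14, Theorem 4.16]{Alp}}]\label{fact:gms}
A good moduli space $\pi\colon\cX\to X$ is surjective and universal for maps to schemes. If $\cX$ is of finite type over $k$, so is $X$. For a quasi-coherent $\cO_\cX$-algebra $\mathcal{A}$, the map $\Spec_\cX\mathcal{A}\to\Spec_X\pi_*\mathcal{A}$ is a good moduli space. In particular, a closed substack of $\cX$ has a closed subscheme of $X$ as its good moduli space.
\end{fact}

Let $\sfS$ be the category of semistable vector bundles of degree $0$ on $C$, and let $\cN_n$ be the stack of those of rank $n$.

\begin{fact}[{\cite{Ses}, \cite[3.1.4, 3.2.2, 4.3.4]{HL}, \cite[\S 13]{Alp}}]\label{fact:vb}
Tensor products of semistable vector bundles are semistable. A vector bundle is semistable if and only if its pullback to a given finite cover is. The stack $\cN_n$ is of finite type and has a projective good moduli space $N_n$. Two bundles give the same point of $N_n$ exactly when they have the same Jordan--H\"older factors.
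\end{fact}

Thus the abelian category $\sfS$ is closed under tensor products and duals, and the fiber at $c$ makes it a neutral Tannakian category. Tannaka duality gives the following.

\begin{fact}[{\cite[2.9, 2.11, 3.2]{DeM}}]\label{fact:tannaka}
There are an affine $k$-group scheme $\Pi$ and a $\Pi$-torsor $\widetilde C\to C$ such that $U\mapsto\widetilde C(U)$ is a tensor equivalence from finite-dimensional representations of $\Pi$ to $\sfS$. In particular $\rH^0(C,\widetilde C(U))=U^\Pi$. If all vector bundles associated with a bundle $\cP$ under a linear algebraic group $A$ lie in $\sfS$, then $\cP$ is induced from $\widetilde C$ by a homomorphism $\Pi\to A$.
\end{fact}

In the last situation we say that $\cP$ \emph{comes from $\Pi$}.

The \emph{null cone} of a representation $W$ of $\GL(V)$ is the common zero set of the homogeneous invariants of positive degree. For a nontrivial cocharacter $\lambda$ of $\GL(V)$, let $\|\lambda\|$ be the Euclidean norm of its tuple of weights on $V$. Let $P(\lambda)$ be the parabolic subgroup of those $x$ for which $\lambda(t)x\lambda(t)^{-1}$ has a limit at $t=0$. For $0\neq w\in W$, let $m(w,\lambda)$ be the least weight of $\lambda$ occurring in $w$.

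\begin{fact}[{\cite[Theorem 3.4]{Kem}}]\label{fact:kempf}
If $w\neq0$ lies in the null cone, then $m(w,\lambda)/\|\lambda\|$ attains a positive maximum, and $P(\lambda)$ is the same for all maximizing $\lambda$.
\end{fact}

\section{Moduli of principal bundles under reductive group schemes}\label{sec:moduli}

\subsection{Reduction to connected groups}\label{sec:reduction}
The first assertion of Theorem \ref{thm:moduli} follows from the second by taking a disjoint union. We may therefore work with one component $\cX$ at a time.

\begin{lemma}\label{lem:connected}
If Theorem \ref{thm:moduli} holds for connected reductive group schemes, then it holds in general.
\end{lemma}
\begin{proof}
After twisting, we may assume that $\cX$ contains the trivial bundle. By \cite[Proposition 3.1.3]{Con}, the identity component $\cG^\circ$ is a connected reductive group scheme, and $\Gamma=\cG/\cG^\circ$ is separated, \'etale and quasi-finite over $C$. The group $\Delta=\Gamma(C)$ embeds in a fiber of $\Gamma$, so it is finite.

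Let $\cE$ be a $\cG$-bundle on $C\times S$, and let $p\colon C\times S\to S$ be the projection. Reductions of $\cE$ to $\cG^\circ$ are sections of the $\Gamma$-torsor $\cE/\cG^\circ$. By proper base change for sheaves of finite groups \cite[XII, 5.1]{SGA4}, the \'etale sheaves $p_*\Gamma_S$ and $\rR^1p_*\Gamma_S$ are constant, with values $\Delta$ and $\rH^1(C,\Gamma)$. So the class of $\cE/\cG^\circ$ is trivial on an open and closed part of $S$, and over that part its sections form a $\Delta$-torsor. Hence $\iota\colon\Bun_{\cG^\circ}\to\Bun_\cG$ is a $\Delta$-torsor over an open and closed substack, which contains $\cX$.

It follows that $\iota^{-1}(\cX)$ is a finite union of components. As $\iota$ preserves adjoint bundles, the hypothesis gives a projective good moduli space $\pi'\colon\iota^{-1}(\cX^\Ss)\to M'$. By universality $\Delta$ acts on $M'$. Let $q\colon M'\to M'/\Delta$ be the quotient, a finite map to a projective scheme. The invariant map $q\pi'$ descends to $\pi\colon\cX^\Ss\to M'/\Delta$, and
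\[
\pi_*\cF=(q_*\pi'_*\iota^*\cF)^\Delta
\]
for quasi-coherent $\cF$. The right side is exact in $\cF$, and equals $\cO_{M'/\Delta}$ for $\cF=\cO$. Thus $\pi$ is a good moduli space.
\end{proof}

\subsection{Semistability}\label{sec:ss}
In this subsection $\cH$ is a connected reductive group scheme over $C$.

\begin{lemma}\label{lem:form}
There are a connected reductive $k$-group $H$, a reductive group $A$ of automorphisms of $H$, and an $A$-bundle $\cP$ with $\cH\cong\cP(H)$. The bundle $\Lie\cH$ has degree $0$. If it is semistable, then $\cP$ comes from $\Pi$.
\end{lemma}
\begin{proof}
The group $\cH$ is \'etale locally isomorphic to a constant group $H$, and $\Aut(H)$ is an extension of a discrete group $\Out(H)$ by the adjoint group $H^{\mathrm{ad}}$ \cite[\S 7.1]{Con}. Since $C$ is normal, a connected component of the $\Out(H)$-torsor $\uIsom(H_C,\cH)/H^{\mathrm{ad}}$ is finite over $C$ \cite[X, \S 5]{SGA3}, so it is a torsor under a finite subgroup of $\Out(H)$. Take for $\cP$ and $A$ the preimages of this component and of this subgroup.

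Put $\mathfrak h=\Lie H$, so that $\Lie\cH=\cP(\mathfrak h)$. As $A^\circ=H^{\mathrm{ad}}$ is semisimple, the character $\det\mathfrak h$ of $A$ has finite order, whence $\deg\Lie\cH=0$. The reductive group $A$ acts faithfully on $\mathfrak h$. Every representation of $A$ is therefore a summand of a sum of tensor products of copies of $\mathfrak h$ and $\mathfrak h^\vee$. If $\cP(\mathfrak h)\in\sfS$, all bundles associated with $\cP$ thus lie in $\sfS$, and Fact \ref{fact:tannaka} applies.
\end{proof}

\begin{lemma}\label{lem:ss}
Let $\cH\subset\GL(\cV)$ be a closed embedding of groups, with $\cV$ a vector bundle on $C$. Let $\cX$ be a component of $\Bun_\cH$ containing a bundle $\cE_0$ with $\cE_0(\cV)\in\sfS$. Then $\cE\in\cX(k)$ is semistable if and only if $\cE(\cV)\in\sfS$.
\end{lemma}
\begin{proof}
Degrees of associated bundles are constant on $\cX$, so $E=\cE(\cV)$ has degree $0$. So does $\ad\cE$, by Lemma \ref{lem:form} for $\uAut(\cE)$. If $E\in\sfS$, then $\ad\cE$ is a degree $0$ subbundle of $E^\vee\otimes E\in\sfS$ and is therefore semistable.

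Conversely, suppose that $\ad\cE$ is semistable, and let $F\subset E$ be the first step of the Harder--Narasimhan filtration. Then $\ad\cE\otimes F$ is semistable with the same slope as $F$, so it has no nonzero map to $E/F$. Thus $\ad\cE$ preserves $F$. Since $\uAut(\cE)$ is smooth with connected fibers and the characteristic is $0$, it also preserves $F$. By descent $F=\cE(\cV')$ for an $\cH$-stable subbundle $\cV'\subset\cV$. Now $\deg F=\deg\cE_0(\cV')\leq0$, so $E$ is semistable.
\end{proof}

\subsection{The null cone and projectivity}\label{sec:existence}

\begin{notation}\label{not:setup}
Let $H$ be a reductive $k$-group, $A$ a linear algebraic group acting on $H$ by automorphisms, and $\cP$ an $A$-bundle that comes from $\Pi$. Choose a faithful representation $V$ of $H\rtimes A$, of dimension $n\geq1$. Then $\cH=\cP(H)$ is a closed subgroup of $\GL(\cV)$, where $\cV=\cP(V)\in\sfS$. Let $\cY\subset\Bun_\cH$ be the open substack on which $\cE(\cV)\in\sfS$.
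\end{notation}

We first describe $\cY$ by tensors. The variety $Y=\GL(V)/H$ is affine because $H$ is reductive. The group $K=\GL(V)\times A$ acts on it by $(x,a)\cdot yH=xya^{-1}H$. Embed $Y$ equivariantly as a closed subvariety of a representation $W$ of $K$. A vector bundle $E$ of rank $n$ gives a $K$-bundle $\uIsom(V\otimes\cO,E)\times_C\cP$, and we denote its associated bundles by $Y_E\subset W_E$. We have $Y_E=\uIsom(\cV,E)/\cH$. So an $\cH$-bundle $\cE$ is the same as a vector bundle $E=\cE(\cV)$ with a section of $Y_E$, and likewise in families.

Let $\cW$ be the stack of pairs $(E,s)$ with $E\in\cN_n$ and $s$ any section of $W_E$. By Serre duality,
\[
\cW=\Spec_{\cN_n}\Sym\cF,\qquad \cF=\rR^1p_*(W_E^\vee\otimes\omega_C),
\]
where $E$ is now the universal bundle and $p\colon C\times\cN_n\to\cN_n$ is the projection. The ideal of $Y$ is generated by a finite-dimensional $K$-stable subspace, so $Y$ is the zero scheme of an equivariant polynomial map $W\to W'$ to another representation. Then $\cY$ is the preimage of the zero section under the resulting map $\cW\to\cW'$. Hence $\cY$ is a closed substack of $\cW$.

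Invariants and the null cone of $W$ will always refer to the factor $\GL(V)$. The null cone is stable under $K$, so it makes sense to ask whether $s(c)$ lies in it.

\begin{lemma}\label{lem:null}
Let $(E,s)\in\cW(k)$ with $s(c)$ in the null cone. There is a map $\mathbb{A}^1\to\cW$, $t\mapsto(E_t,s_t)$, such that $(E_t,s_t)\cong(E,s)$ for $t\neq0$ and $s_0=0$.
\end{lemma}
\begin{proof}
By Fact \ref{fact:tannaka}, the pair $(E,\cP)$ is induced by a homomorphism $(\rho,\alpha)\colon\Pi\to K$, and $s$ corresponds to a vector $w\in W$ fixed by its image. This vector lies in the null cone, and we may assume that $w\neq0$. Let $\lambda$ be a maximizing cocharacter as in Fact \ref{fact:kempf}.

Let $(x,a)\in K(k)$ fix $w$. Since $a$ commutes with $\lambda$ on $W$,
\[
m(w,x\lambda x^{-1})=m(xaw,x\lambda x^{-1})=m(aw,\lambda)=m(w,\lambda).
\]
So $x\lambda x^{-1}$ is also maximizing. Hence $x$ normalizes $P(\lambda)$, that is, $x\in P(\lambda)$. This shows that $\rho$ has image in $P(\lambda)$. Consequently
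\[
\rho_t=\lambda(t)\rho\lambda(t)^{-1}\qquad\text{and}\qquad w_t=\lambda(t)w
\]
both extend to $t=0$, and $w_0=0$ because $m(w,\lambda)>0$. The homomorphism $(\rho_t,\alpha)$ fixes $w_t$ for $t\neq0$, hence for all $t$. Inducing $\widetilde C\times\mathbb{A}^1$ along $(\rho_t,\alpha)$ gives a family $(E_t,s_t)$. Every $E_t$ comes from $\Pi$ and so lies in $\sfS$. For $t\neq0$, the element $\lambda(t)$ gives the required isomorphism.
\end{proof}

\begin{proposition}\label{prop:finite}
The stack $\cY$ has a good moduli space $M$, and $\cE\mapsto\cE(\cV)$ induces a finite morphism $M\to N_n$. In particular $M$ is projective.
\end{proposition}
\begin{proof}
Let $\pi\colon\cN_n\to N_n$ be the good moduli space. By Fact \ref{fact:gms}, the stack $\cW$ has the good moduli space $\Sigma=\Spec_{N_n}\pi_*\Sym\cF$, which is separated and of finite type, and $\cY$ has a good moduli space $M$ that is closed in $\Sigma$. Over an affine open $\Spec R_0\subset N_n$, the coordinate ring of $\Sigma$ is a finitely generated graded algebra $R=\bigoplus_{d\geq0}R_d$, where $d$ is the degree in $s$.

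Let $I_1,\dots,I_l$ be homogeneous generators of positive degree of $k[W]^{\GL(V)}$. Fix a point of $\cP$ over $c$. Then $s(c)$ is an element of $W$ up to the action of $\GL(V)$, so the formula
\[
\phi_j(E,s)=I_j(s(c))
\]
defines functions on $\cW$, and hence homogeneous elements $\phi_j\in R$ of positive degree.

Let $z$ be a closed point of $\Spec R$ at which all $\phi_j$ vanish, and lift it to $(E,s)\in\cW(k)$. Then $s(c)$ lies in the null cone. The map $\mathbb{A}^1\to\cW\to\Sigma$ given by Lemma \ref{lem:null} has the value $z$ for $t\neq0$, hence also for $t=0$. Thus $z$ is the image of $(E_0,0)$, and every element of $R$ of positive degree vanishes at $z$.

By the Nullstellensatz and finite generation, there is a $d_0$ such that $R_d\subset(\phi_1,\dots,\phi_l)$ for all $d>d_0$. By induction on the degree, the finite $R_0$-module $\bigoplus_{d\leq d_0}R_d$ generates $R$ as a module over $R_0[\phi_1,\dots,\phi_l]$.

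Finally, each $I_j$ is constant on the $\GL(V)$-orbit $Y$, so each $\phi_j$ restricts to a constant on $\cY$. The coordinate ring of $M$ over $\Spec R_0$ is therefore a quotient of $R$ in which the $\phi_j$ become scalars. It is thus finite over $R_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
By Lemma \ref{lem:connected} we may assume that $\cG=\cH$ is connected. We may also assume that $\cX^\Ss$ is nonempty and, after twisting, that it contains the trivial bundle. Then $\Lie\cH$ is semistable, so Lemma \ref{lem:form} puts us in the setting of Notation \ref{not:setup}. Lemma \ref{lem:ss}, with $\cE_0$ trivial, gives $\cX^\Ss=\cX\cap\cY$. This is a closed substack of $\cY$, so it has a projective good moduli space by Proposition \ref{prop:finite} and Fact \ref{fact:gms}.
\end{proof}

\section{Nondensity of essentially finite bundles}\label{sec:ef}

In this section $G$ is a connected reductive $k$-group of rank $r$. Fix a faithful representation $V$ of dimension $n$ and a maximal torus $T\subset G$, with character group $X$. The weights $\chi_1,\dots,\chi_n$ of $V$, listed with multiplicity, generate $X$.

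\subsection{Finite subgroups and tori}
Jordan's theorem \cite{Jor} says that every finite subgroup of $\GL(V)$ has an abelian subgroup of index at most $j$, where $j$ depends only on $n$.

\begin{lemma}\label{lem:jordan}
There is an integer $d$ such that every finite subgroup of $G$ has a subgroup of index at most $d$ that is conjugate in $G$ to a subgroup of $T$.
\end{lemma}
\begin{proof}
Let $T_V$ be a maximal torus of $\GL(V)$. The diagonalizable groups $G_x=G\cap xT_Vx^{-1}$, for $x\in\GL(V)$, are the fibers of a morphism of finite type to $\GL(V)$. Their numbers of connected components are therefore bounded by some $e$ \cite[9.7.9]{EGA}. A finite abelian subgroup of $G$ can be diagonalized on $V$, so it lies in some $G_x$. It then meets the torus $G_x^\circ\subset G$ in a subgroup of index at most $e$. Take $d=je$.
\end{proof}

The \'etale fundamental group $\pi_1(C)$ is topologically finitely generated \cite[X, 2.9]{SGA1}, so it has finitely many open subgroups of index at most $d$. Their intersection defines a connected Galois \'etale cover $f\colon D\to C$, with finite group $Q$. By Lemma \ref{lem:jordan}, every continuous homomorphism from $\pi_1(C)$ to a finite subgroup of $G$ has a conjugate that maps $\pi_1(D)$ into $T$.

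\subsection{The dimension bound}
The group $Q$ acts on the Jacobian $J$ of $D$. For a map of sets $\sigma\colon Q\times\{1,\dots,n\}\to\{1,\dots,n\}$, define a closed subgroup of the abelian variety $\Hom(X,J)\cong J^r$ by
\[
B_\sigma=\{\,L\in\Hom(X,J) : q\cdot L(\chi_i)=L(\chi_{\sigma(q,i)})\text{ for all }q,i\,\}.
\]

\begin{lemma}\label{lem:dimension}
We have $\dim B_\sigma\leq gr$.
\end{lemma}
\begin{proof}
Let $U$ be the quotient of the $k[Q]$-module $k[Q]\otimes_{\mathbb Z}X$ by the submodule generated by the elements $q\otimes\chi_i-1\otimes\chi_{\sigma(q,i)}$. It is spanned over $k$ by the image of $1\otimes X$, so $u=\dim U\leq r$. Differentiating the equations of $B_\sigma$ and using $\Lie J=\rH^1(D,\cO_D)$, we get
\[
\Lie B_\sigma=\Hom_Q\big(U,\rH^1(D,\cO_D)\big)=\rH^1(C,\cU),\qquad \cU=(U^\vee\otimes f_*\cO_D)^Q.
\]
The bundle $f^*\cU$ is trivial of rank $u$, so $\deg\cU=0$ and $h^0(\cU)\leq u$. By Riemann--Roch, $h^1(\cU)=(g-1)u+h^0(\cU)\leq gu\leq gr$.
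\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ef}]
Apply Proposition \ref{prop:finite} with $H=G$ and $A=1$. By Lemma \ref{lem:ss}, the stack $\cY$ is the union of the $\cX^\Ss$ for those components $\cX$ of $\Bun_G$ which it meets. So $M$ is open and closed in $M_G^\Ss$. If $\cE$ is essentially finite, then $\cE(V)$ becomes trivial on a finite cover and hence lies in $\sfS$. Thus $M_G^\ef\subset M$.

For a line bundle $\ell$ of degree $0$ on $D$ we have $f_*\ell\in\sfS$, because $f^*f_*\ell=\bigoplus_{q\in Q}q^*\ell$. With $n'=n|Q|$, and using a Poincar\'e bundle on $D\times J$, we obtain morphisms
\begin{align*}
\theta&\colon M\to N_{n'}, & \cE&\mapsto f_*f^*\cE(V)=\cE(V)\otimes f_*\cO_D,\\
\beta&\colon\Hom(X,J)\to N_{n'}, & L&\mapsto\textstyle\bigoplus_i f_*L(\chi_i).
\end{align*}
The trace shows that $\cE(V)$ is a summand of $f_*f^*\cE(V)$. So $\theta(\cE)$ leaves only finitely many possibilities for the Jordan--H\"older factors of $\cE(V)$. As $M\to N_n$ is finite, $\theta$ has finite fibers.

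Let $\cE$ be essentially finite. By the choice of $D$, the bundle $f^*\cE$ reduces to a finite subgroup of $T$. Each $\chi\in X$ then gives a torsion line bundle $L(\chi)$ on $D$. This defines $L\in\Hom(X,J)$ with
\[
f^*\cE(V)\cong L(\chi_1)\oplus\dots\oplus L(\chi_n).
\]
The left side is $Q$-invariant, so by the Krull--Schmidt theorem $Q$ permutes the isomorphism classes of the summands. Hence $L\in B_\sigma$ for some $\sigma$, and $\theta(\cE)=\beta(L)$. We have shown that
\[
M_G^\ef\subset\theta^{-1}\Big(\bigcup_\sigma\beta(B_\sigma)\Big).
\]
There are finitely many $\sigma$ and each $B_\sigma$ is proper, so the right side is closed. Since $\theta$ has finite fibers, Lemma \ref{lem:dimension} shows that its dimension is at most $gr$. This proves the bound.

For $g\geq2$, every component of $M_G^\Ss$ has dimension $(g-1)\dim G+\dim Z(G)$ \cite[Theorem 5.9]{Ram}. Let $b=r-\dim Z(G)$ be the semisimple rank. There are at least $2b$ roots, so $\dim G\geq r+2b$ and
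\[
(g-1)\dim G+\dim Z(G)\geq gr+(2g-3)b.
\]
If $G$ is not a torus, then $b\geq1$ and this exceeds $gr$.
\end{proof}

\begin{remark}
The bound is attained in degree $0$. Extending the structure group from $T$ to $G$ gives a map $\Hom(X,\Pic^0(C))\to M$, which has finite fibers because the $\chi_i$ generate $X$. Its source is an abelian variety of dimension $gr$, whose torsion points are dense and map into $M_G^\ef$.
\end{remark}

\end{document}
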